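\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sca}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A Short Proof of the Sharp Weitzenb\"ock Estimate]{A Short Proof of the Sharp Weitzenb\"ock Estimate for Sectional-Scalar Curvature Pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C20; Secondary: 53C21, 53C24}
\keywords{Yau's pinching problem, Bochner technique, harmonic two-forms, Fubini--Study metric}

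\begin{abstract}
Let $E$ be an algebraic curvature tensor of nonnegative sectional curvature in dimension $n\ge4$, and put $\ell=\lfloor n/2\rfloor$. Ge proved the sharp inequality
\[
\ip{q_2(E)\omega}{\omega}\ge-\frac{2(\ell-1)}{3\ell}\,\sca(E)\,|\omega|^2
\]
for two-forms $\omega$, and deduced that $H^2(M;\mathbb R)$ vanishes under sectional-scalar pinching. We give a short proof. The curvature of a plane is at most the Ricci curvature of any direction in it, and the inequality is the average of this fact over the planes spanned by $X$ and $(\iota_X\omega)^\sharp$. The equality case can be read from the integrand, and the Fubini--Study rigidity at the endpoint follows without holonomy theory.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

The sphere theorems of Berger \cite{Ber60}, Klingenberg \cite{Kli61} and Brendle--Schoen \cite{BS09} determine the topology of a manifold by comparing its smallest sectional curvature with its largest. Yau \cite{Yau93} proposed a comparison with the average instead. For a point $x$ of a Riemannian manifold $(M^n,g)$, write
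\[
K_{\min}(x)=\min_{\sigma\subset T_xM}K(\sigma),\qquad S_0(x)=\frac{\sca(x)}{n(n-1)}.
\]

\begin{conjecture}[Yau's pinching problem]
A closed simply connected manifold of dimension $n\ge4$ with $K_{\min}>\frac{n-1}{n+2}S_0$ everywhere is homeomorphic to $\mathbb S^n$.
\end{conjecture}

Complex projective space satisfies the corresponding equality. The conclusion is known for $n=4$ \cite{CR14}, and with larger coefficients in all dimensions \cite{GX12,Li26}. In terms of
\[
\beta_n=\begin{cases}\dfrac{n-1}{n+2},&n\text{ even},\\[10pt]\dfrac{n(n-3)}{n^2-6},&n\text{ odd},\end{cases}
\]
Ge obtained the following two results \cite[Theorems 1.2 and 1.3]{Ge26}. The first is the main theorem of his paper. Our purpose is to give simpler proofs of both.

\begin{theorem}[Strict pinching]\label{thm:main}
If a closed Riemannian manifold $(M^n,g)$, $n\ge4$, satisfies $K_{\min}>\beta_nS_0$ at every point, then
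\[
H^2(M;\mathbb R)=H^{n-2}(M;\mathbb R)=0.
\]
\end{theorem}

\begin{theorem}[Weak endpoint]\label{thm:weak}
Suppose that $(M^n,g)$, $n\ge4$, is closed, connected and not flat, and that $K_{\min}\ge\beta_nS_0$ at every point. Then either $b_2(M)=0$, or $n=2\ell$ and $(M,g)$ is isometric to $\mathbb{CP}^\ell$ with a multiple of the Fubini--Study metric. In particular, $b_2(M)=0$ for odd $n$ and $b_2(M)\le1$ for even $n$.
\end{theorem}

Both theorems rest on a sharp bound for the Weitzenb\"ock term of a curvature tensor $E$ with nonnegative sectional curvature:
\begin{equation}\label{eq:sharp}
q_2(E)\ge-\frac{2(\ell-1)}{3\ell}\,\sca(E)\,\Id,\qquad \ell=\lfloor n/2\rfloor.
\end{equation}
Our proof of \eqref{eq:sharp} is one identity. Write $\omega(X,Y)=\ip{BX}{Y}$ and
\[
D(X,Y)=|Y|^2\,\Ric(X,X)-E(X,Y,X,Y).
\]
This is nonnegative, since it is a Ricci curvature with one of its summands removed. If $n=2\ell$ and $\gamma$ is the standard Gaussian measure, then
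\begin{multline}\label{eq:identity}
3\ell\,\ip{q_2(E)\omega}{\omega}+2(\ell-1)\,\sca(E)\,|\omega|^2\\
=\int\bigl[(\ell-1)D(X,BX)+D(BX,X)\bigr]\,d\gamma(X).
\end{multline}
For odd $n$ one first discards a direction in the kernel of $B$.

Three earlier arguments should be compared with this one. Ge \cite[Theorem 4.1]{Ge26} puts $\omega$ in normal form, applies a perturbed and rescaled version of the Ni--Wilking four-frame inequality \cite{NW10} to each pair of blocks, and sums by Cauchy--Schwarz. At the endpoint he determines $E$ component by component and analyzes the holonomy representation. Zhang \cite{Zha26} extends the estimate to all degrees, again starting from the Ni--Wilking inequality. Li, Matinpour and Petersen \cite{LMP26} prove $q_p(E)\ge-\frac{p(n-p)}{3n}\sca(E)\Id$, which contains \eqref{eq:sharp} for even $n$. They sum the Weitzenb\"ock operators of the coordinate $(p+1)$-planes of a frame, compute the matrix entries of this sum, average over $\mathrm O(n)$, and combine the degrees $p$ and $n-p$ by Hodge duality.

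The last work is the closest to ours. The two inequalities that result from Lemma \ref{lem:average} below follow from \cite[Proposition 3.1]{LMP26} and its Hodge dual, and the Ricci term is cancelled between them there as it is here. They are also contained in \cite[Proposition 3.2]{Zha26}. What we contribute is their derivation, which is where the work in those proofs lies: both come from the Gaussian mean of the single quartic polynomial $E(X,BX,X,BX)$. No normal form, four-frame inequality, integration over frames or Hodge duality enters the proof of \eqref{eq:sharp}. For a K\"ahler curvature tensor and $B=J$, this mean is Berger's classical average of the holomorphic sectional curvature \cite{Ber66}; a related integral formula for symmetric tensors is \cite[Proposition 3.1]{BM22}. The passage from \eqref{eq:sharp} to Theorem \ref{thm:main} is the usual Bochner argument, as in \cite{Ge26}. The PIC2 criterion of \cite{Ge26} is independent of these results and is not treated here.

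Notation is set in Section \ref{sec:conv} and the averages are computed in Section \ref{sec:average}. The estimate and its equality case are proved in Section \ref{sec:sharp}, and the two global theorems in Section \ref{sec:global}.

\section{Conventions and the Model Tensors}\label{sec:conv}

Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. An \emph{algebraic curvature tensor} is a four-linear form $E$ on $V$ that is skew in each pair of arguments, is symmetric under exchange of the pairs, and obeys the first Bianchi identity. Signs are chosen so that nonnegative sectional curvature means $E(X,Y,X,Y)\ge0$ for all $X,Y$. We put
\[
\Ric(X,Y)=\sum_iE(X,e_i,Y,e_i),\qquad \sca(E)=\sum_i\Ric(e_i,e_i).
\]

To a two-form $\omega$ we associate the skew-adjoint map $B$ with $\omega(X,Y)=\ip{BX}{Y}$. Norms are such that $\sum_i|Be_i|^2=2|\omega|^2$. Set
\[
\rho=\sum_i\Ric(Be_i,Be_i),\qquad r=\frac14\sum_{i,j}E(e_i,Be_i,e_j,Be_j).
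\]
These are the values on $\omega$ of the quadratic forms of the Ricci tensor, acting as a derivation, and of the curvature operator. Thus the \emph{Weitzenb\"ock endomorphism} $q_2(E)$ is the self-adjoint operator with
\begin{equation}\label{eq:q}
\ip{q_2(E)\omega}{\omega}=\rho-2r.
\end{equation}
For a harmonic two-form on a closed manifold with curvature tensor $\Rm$, the Bochner formula \cite[Chapter 9]{Pet16} reads
\begin{equation}\label{eq:bochner}
\int_M\bigl(|\nabla\omega|^2+\ip{q_2(\Rm)\omega}{\omega}\bigr)\,dV_g=0.
\end{equation}

Two models will be used. The tensor $I$ of constant curvature one has $\sca(I)=n(n-1)$ and $q_2(I)=2(n-2)\Id$. Next, let $J$ be an orthogonal complex structure on a subspace $W\subset V$, extended by zero on $W^\perp$. Subtract $I$ from the Fubini--Study tensor of holomorphic sectional curvature $4$ on $W$, and pull back by the orthogonal projection $V\to W$. The resulting tensor $E_J$ satisfies
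\begin{equation}\label{eq:EJ}
E_J(X,Y,X,Y)=3\ip{JX}{Y}^2,\qquad \Ric(X,X)=3|JX|^2.
\end{equation}

\section{Averaging over the Planes of a Two-Form}\label{sec:average}

Recall that $D(X,Y)=|Y|^2\,\Ric(X,X)-E(X,Y,X,Y)$. If $Y\ne0$, complete $f_1=Y/|Y|$ to an orthonormal basis $f_1,\dots,f_n$. Then
\begin{equation}\label{eq:D}
D(X,Y)=|Y|^2\sum_{i\ge2}E(X,f_i,X,f_i),
\end{equation}
so $D\ge0$ whenever $E$ has nonnegative sectional curvature.

Let $\gamma$ be the standard Gaussian probability measure on $V$. The coordinates are independent, with first four moments $0,1,0,3$. Hence every four-linear form $T$ satisfies Wick's formula
\begin{multline}\label{eq:wick}
\int T(X,X,X,X)\,d\gamma\\
=\sum_{i,j}\bigl[T(e_i,e_i,e_j,e_j)+T(e_i,e_j,e_i,e_j)+T(e_i,e_j,e_j,e_i)\bigr].
\end{multline}

\begin{lemma}\label{lem:average}
For every algebraic curvature tensor $E$ and every two-form $\omega$,
\begin{align}
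\int D(X,BX)\,d\gamma&=3\ip{q_2(E)\omega}{\omega}-2\rho+2\,\sca(E)|\omega|^2,\label{eq:first}\\
\int D(BX,X)\,d\gamma&=3\ip{q_2(E)\omega}{\omega}+(n-2)\rho.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:wick} to $E(X,BX,X,BX)$. The three sums are $4r$, $\rho$ and
\[
s=\sum_{i,j}E(e_i,Be_j,e_j,Be_i).
\]
The Bianchi identity in the first three arguments gives
\[
s-4r+\sum_{i,j}E(e_j,e_i,Be_j,Be_i)=0.
\]
As $B$ is skew, $\sum_je_j\otimes Be_j=-\sum_jBe_j\otimes e_j$. The last sum is therefore $-\sum_{i,j}E(Be_j,e_i,e_j,Be_i)=s$. Thus $s=2r$, and by \eqref{eq:q},
\begin{equation}\label{eq:mean}
\int E(X,BX,X,BX)\,d\gamma=\rho+6r=4\rho-3\ip{q_2(E)\omega}{\omega}.
\end{equation}
Since $B^*B=BB^*$, we have $\sum_{i,j}\ip{Be_i}{Be_j}\Ric(e_i,e_j)=\rho$. So \eqref{eq:wick} also gives
\begin{align*}
\int|BX|^2\,\Ric(X,X)\,d\gamma&=2\,\sca(E)|\omega|^2+2\rho,\\
\int|X|^2\,\Ric(BX,BX)\,d\gamma&=(n+2)\rho.
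\end{align*}
Subtract \eqref{eq:mean} from each of these.
\end{proof}

\section{The Sharp Estimate and Its Equality Case}\label{sec:sharp}

From now on $n\ge4$ and $\ell=\lfloor n/2\rfloor$. Put
\[
\Phi(E,\omega)=3\ell\,\ip{q_2(E)\omega}{\omega}+2(\ell-1)\,\sca(E)\,|\omega|^2.
\]

\begin{theorem}[Sharp $q_2$ estimate]\label{thm:sharp}
If $E$ has nonnegative sectional curvature, then $\Phi(E,\omega)\ge0$ for all $\omega$; that is, \eqref{eq:sharp} holds. In no dimension can the constant be improved.
\end{theorem}

\begin{proof}
Let $n=2\ell$. Multiply \eqref{eq:first} by $\ell-1$ and add \eqref{eq:second}. The terms in $\rho$ cancel, and we obtain \eqref{eq:identity}, whose integrand is nonnegative.

Let $n=2\ell+1$. Then $B$ has a unit kernel vector $\nu$, and its image lies in $W=\nu^\perp$. Take $e_n=\nu$. Restriction to $W$ changes neither $r$ nor $|\omega|$, and removes from $\rho$ and $\sca(E)$ only the terms that contain $\nu$. Hence
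\begin{multline}\label{eq:odd}
\Phi(E,\omega)=\Phi(E|_W,\omega|_W)\\
+3\ell\sum_iE(\nu,Be_i,\nu,Be_i)+4(\ell-1)|\omega|^2\,\Ric(\nu,\nu),
\end{multline}
and all three terms are nonnegative.

For sharpness take, as in \cite{Ge26}, $E=E_J$ and $B=J$ with $\dim W=2\ell$. By \eqref{eq:EJ}, $D(X,JX)=D(JX,X)=0$ on $W$, and for odd $n$ the last two terms of \eqref{eq:odd} vanish. So $\Phi(E,\omega)=0$, while $\sca(E)=6\ell>0$.
\end{proof}

This is all that Theorem \ref{thm:main} requires. For Theorem \ref{thm:weak} we also need the equality case, which for even $n$ was found by other means in \cite[Lemma 4.4]{Ge26} and \cite[Theorem 1.1]{Zha26}.

\begin{lemma}\label{lem:equality}
Let $E$ have nonnegative sectional curvature and $\sca(E)>0$. Suppose that $|\omega|^2=\ell$ and $\Phi(E,\omega)=0$, and that $n=2\ell$. Then $B^2=-\Id$, and there is $c>0$ such that
\[
E(X,Y,X,Y)=c\,\omega(X,Y)^2\qquad\text{for all }X,Y.
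\]
\end{lemma}

\begin{proof}
By \eqref{eq:identity}, the nonnegative polynomials $D(X,BX)$ and $D(BX,X)$ vanish identically. Let $X\notin\ker B$, and use \eqref{eq:D} with $f_1=BX/|BX|$. The positive semidefinite matrix $E(X,f_i,X,f_j)$ has zero diagonal entries for $i\ge2$, so only its $(1,1)$ entry can be nonzero. This means that
\[
E(X,Y,X,Y)=h(X)\,\omega(X,Y)^2\qquad\text{for all }Y,
\]
with some number $h(X)$. The left side is symmetric in $X$ and $Y$, so $h(X)=h(Y)$ whenever $\omega(X,Y)\ne0$. Given $X,X'\notin\ker B$, some $Y$ makes both $\omega(X,Y)$ and $\omega(X',Y)$ nonzero, because two hyperplanes do not cover $V$. Hence $h$ is a constant $c$. The formula extends to $X\in\ker B$ by continuity, and $c>0$ because $\sca(E)>0$.

It follows that $\Ric(X,X)=c|BX|^2$, and so
\[
0=D(BX,X)=c\bigl(|X|^2|B^2X|^2-\ip{B^2X}{X}^2\bigr).
\]
Thus every nonzero vector is an eigenvector of $B^2$, and $B^2$ is a scalar. Its trace is $-2|\omega|^2=-n$, so $B^2=-\Id$.
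\end{proof}

\begin{remark}
The brevity of the proof does not depend on the degree being two. Although we do not need it, the same average recovers the bound of \cite[Theorem 1.4]{LMP26} under nonnegative sectional curvature. For a $p$-form $\omega$ with $p\ge2$, write $\iota_i=\iota_{e_i}$. Then $Q:=\ip{q_p(E)\omega}{\omega}=\rho-2r$, where now
\[
\rho=\sum_{i,j}\Ric_{ij}\ip{\iota_i\omega}{\iota_j\omega},\qquad
r=\frac14\sum_{i,j,k,l}E_{ijkl}\ip{\iota_j\iota_i\omega}{\iota_l\iota_k\omega}.
\]
Let $F(X)=\sum_{a,b}E(X,e_a,X,e_b)\ip{\iota_a\iota_X\omega}{\iota_b\iota_X\omega}$. Summing \eqref{eq:mean} over the two-forms $\omega(\cdot,\cdot,e_{i_1},\dots,e_{i_{p-2}})$ with $i_1<\dots<i_{p-2}$ gives
\[
\int F\,d\gamma=(p-1)\rho+6r=(p+2)\rho-3Q.
\]
In an orthonormal basis $f_a$ that diagonalizes $E(X,\cdot,X,\cdot)$, with eigenvalues $\mu_a\ge0$, we have $F(X)=\sum_a\mu_a|\iota_{f_a}\iota_X\omega|^2$. So $F(X)$ is at most $\Ric(X,X)|\iota_X\omega|^2$, and also at most $|X|^2\sum_{a,b}E(X,e_a,X,e_b)\ip{\iota_a\omega}{\iota_b\omega}$. By \eqref{eq:wick} these bounds have means $p\,\sca(E)|\omega|^2+2\rho$ and $(n+2)\rho$. Therefore $3Q\ge p\rho-p\,\sca(E)|\omega|^2$ and $3Q\ge-(n-p)\rho$, and eliminating $\rho$ gives $3nQ\ge-p(n-p)\sca(E)|\omega|^2$.
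\end{remark}

\section{Vanishing and Rigidity at the Endpoint}\label{sec:global}

Following \cite{Ge26}, write $\Rm=K_{\min}I+E$ at each point of $M$. The sectional curvature of $E$ is nonnegative, and $\sca(E)=n(n-1)(S_0-K_{\min})$. Put
\[
a_n=\frac{2(\ell-1)}{3\ell}\,n(n-1)=
\begin{cases}\frac23(n-1)(n-2),&n\text{ even},\\[3pt]\frac23\,n(n-3),&n\text{ odd},\end{cases}
\]
and $c_n=2(n-2)+a_n$. In both cases $a_n/c_n=\beta_n$. Since $q_2(I)=2(n-2)\Id$, we get
\begin{equation}\label{eq:split}
\ip{q_2(\Rm)\omega}{\omega}=\frac{1}{3\ell}\,\Phi(E,\omega)+c_n\,(K_{\min}-\beta_nS_0)\,|\omega|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:split} and Theorem \ref{thm:sharp}, $q_2(\Rm)$ is positive definite at every point. By \eqref{eq:bochner} every harmonic two-form is zero, so $H^2(M;\mathbb R)=0$. The same holds on the orientation cover of $M$. A harmonic $(n-2)$-form on $M$ lifts to that cover, where its Hodge star is a harmonic two-form. It is therefore zero, and $H^{n-2}(M;\mathbb R)=0$.
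\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
From $S_0\ge K_{\min}\ge\beta_nS_0$ and $0<\beta_n<1$ we get $S_0\ge0$ and $K_{\min}\ge0$. Where $K_{\min}=0$ we also have $S_0=0$, and hence $\Rm=0$. As $g$ is not flat, the set $U=\{K_{\min}>0\}$ is nonempty.

Assume $b_2(M)>0$, and let $\omega\ne0$ be a harmonic two-form. Both terms on the right of \eqref{eq:split} are nonnegative, so \eqref{eq:bochner} gives
\[
\nabla\omega=0,\qquad \Phi(E,\omega)=0,\qquad K_{\min}=\beta_nS_0
\]
on all of $M$. Rescale $\omega$ so that $|\omega|^2=\ell$.

The parallel skew-adjoint field $B$ commutes with the curvature endomorphisms, so $\Rm(\cdot,\cdot,Z,BY)=-\Rm(\cdot,\cdot,BZ,Y)$. If $n$ were odd, we could choose at a point of $U$ a unit vector $\nu\in\ker B$ and a vector $Y$ with $BY\ne0$. Then $BY\perp\nu$ and
\[
\Rm(\nu,BY,\nu,BY)=-\Rm(\nu,BY,B\nu,Y)=0,
\]
which contradicts $K_{\min}>0$. Hence $n=2\ell$.

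The equality $K_{\min}=\beta_nS_0$ now says that $\sca(E)=3nK_{\min}$, so Lemma \ref{lem:equality} applies at every point of $U$. It gives $B^2=-\Id$ on $U$, and hence on $M$ because $B$ is parallel. Thus $(M,g,B)$ is K\"ahler. Taking traces in the lemma gives $\sca(E)=cn$, so $c=3K_{\min}$ and
\[
\Rm(X,Y,X,Y)=K_{\min}\bigl(|X|^2|Y|^2-\ip XY^2+3\ip{BX}{Y}^2\bigr)
\]
on $U$. Outside $U$ both sides vanish, so this holds on $M$. In particular $\Ric_g=(n+2)K_{\min}\,g$, and by Schur's lemma $K_{\min}$ is a positive constant.

So $M$ is a closed K\"ahler manifold of constant holomorphic sectional curvature $4K_{\min}$. Being orientable, even-dimensional and positively curved, it is simply connected by Synge's theorem \cite{Syn36}. A complete simply connected K\"ahler manifold of constant positive holomorphic sectional curvature is isometric to $\mathbb{CP}^\ell$ with a multiple of the Fubini--Study metric \cite[Chapter IX, \S7]{KN69}.
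\end{proof}

\end{document}
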